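# The exact almost sure error of multilevel Monte Carlo estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giorgi, Lemaire and Pagès proved that the regular (MLMC) and weighted (ML2R) multilevel estimators converge almost surely along $p$-summable sequences of tolerances, and that they satisfy a central limit theorem. We remove the restriction on the tolerances, under first moments only, and determine the exact almost sure rate. Our main result is a law of the iterated logarithm with its exact constant, together with a series test that is necessary and sufficient for a uniform moment condition to imply it. If the variance decays faster than the cost grows, second moments suffice. Otherwise the law can fail even when the central limit theorem holds, and we find the sharp moment thresholds and the worst-case rates. We also show that Lindeberg's condition alone yields a functional central limit theorem.

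## 1. Setting and previous results

Let $D_1,D_2,\dots$ be integrable random variables with $I_0=\sum_j \mathbb E D_j$. Let $(D_{j,k})_{j,k\ge1}$ be independent, with $D_{j,k}$ distributed as $D_j$, and put $\bar D_j(n)=\frac1n\sum_{k\le n}D_{j,k}$. A multilevel estimator with tolerance $\varepsilon\in(0,\varepsilon_0]$ is

$$I(\varepsilon)=\sum_{j=1}^{R}W_j^{R}\,\bar D_j(N_j(\varepsilon)),\qquad R=R(\varepsilon).$$

As in [GLP], one array of samples serves all tolerances. We write

$$\Delta(\varepsilon)=I(\varepsilon)-\mathbb EI(\varepsilon),\qquad \sigma^2(\varepsilon)=\varepsilon^{-2}\operatorname{Var}I(\varepsilon),\qquad \ell(\varepsilon)=\log\log(1/\varepsilon).$$

The symbols $\lesssim$ and $\asymp$ hide constants independent of the level and the tolerance. We take $\varepsilon_0$ small enough throughout, and $\log_k$ is the $k$-fold iterated logarithm.

In [GLP], a family $(Y_h)$ approximates $Y_0$. With $h_j=\mathbf hM^{1-j}$, one takes $D_1=Y_{h_1}$ and $D_j=Y_{h_j}-Y_{h_{j-1}}$. As in their proofs, the coarsest step $\mathbf h$ is fixed. Their basic hypotheses, with $0<\beta\le2\alpha$, are:

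- **(SE)** $\|Y_h-Y_0\|_2^2\le V_1h^\beta$.
- **(WE)** $\mathbb EY_h-\mathbb EY_0$ has an asymptotic expansion in the powers $h^{\alpha k}$, $k\ge1$.

MLMC [Gi] has $W_j^R=1$. ML2R [LP] uses Richardson–Romberg weights. In both cases

$$\sup_{j,R}|W_j^R|<\infty,\qquad \inf_R|W_R^R|>0,\qquad \lim_{R\to\infty}\max_{j\le R-\sqrt R}|W_j^R-1|=0; \tag{W}$$

see [GLP, Lemma 4.3 and the section on the asymptotics of the weights]. We use only (W).

**Almost sure results.** Theorem 3.1 of [GLP] assumes (WE) to all orders, $Y_0\in L^p$ and $\|Y_h-Y_0\|_p\lesssim h^{\beta/2}$ for some $p\ge2$. It gives $I(\varepsilon_k)\to I_0$ a.s. when $\sum_k\varepsilon_k^p<\infty$. For particular Euler-type schemes, see also the strong law in [KL] and the pathwise bounds, with a loss in the exponent, in [HJK].

**Central limit theorems.** Theorems 3.2 and 3.3 of [GLP] give the CLT when the variables $Z(h)=(h/M)^{-\beta/2}(Y_{h/M}-Y_h)$ have uniformly integrable squares and, if $\beta\le1$, $\|Z(h)\|_2$ converges. They exclude MLMC with $\beta=2\alpha<1$, which we call the *boundary case*. Related CLTs are in [BK, CHNST, DL, ZG]. The sharpest are due to Hoel and Krumscheid [HK]. They verify Lindeberg's condition for variance-minimizing MLMC under near-optimal hypotheses, and with no extra hypothesis when $\beta>1$.

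These CLTs concern one tolerance at a time. To my knowledge, no law of the iterated logarithm, sharp almost sure rate, or functional CLT in the tolerance was known for these estimators.

## 2. Results

Call a deterministic design $(R,N_j)$ **regular** if:

- $R$ is nonincreasing in $\varepsilon$, tends to $\infty$ as $\varepsilon\to0$, and $R(\varepsilon/e)-R(\varepsilon)$ is bounded;
- each $N_j$ is locally bounded, and is nonincreasing on each interval where $R$ is constant;
- $\sigma(\varepsilon)$ is bounded.

**Theorem 1 (strong law).** Let $d_j=\mathbb E|D_j|$.

**(a)** Suppose $\sum_jd_j\log(e+1/d_j)<\infty$. Then, on a single event of probability one,

$$\sum_{j\le R_n}W_j^{R_n}\bar D_j(N_{j,n})\longrightarrow I_0$$

for all sequences $R_n\to\infty$ and $N_{j,n}\ge1$ such that $N_{j,n}\to\infty$ for each fixed $j$.

**(b)** For any summable sequence $d_j\in(0,\frac12]$ with $\sum_j d_j\log(1/d_j)=\infty$, conclusion (a) fails for some MLMC model with $\mathbb E|D_j|=d_j$.

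**(c)** For a regular design, $\big\|\sup_{\delta\le\varepsilon}|\Delta(\delta)|\big\|_2\lesssim\varepsilon$.

In particular, $I(\varepsilon)\to I_0$ a.s. as $\varepsilon\to0$ under (SE) alone. For (a) it is enough that $Y_0\in L^1$ and $\|Y_h-Y_0\|_1\lesssim h^c$ for some $c>0$. The depth and the sample sizes may depend on the data.

### The main theorem

Call the design **calibrated** if the following holds. There are $M>1$, $0<\beta\le2\alpha$, and numbers $s_j\asymp M^{-\beta j/2}$ and $c_j\asymp M^j$, such that $\operatorname{Var}D_j\le s_j^2$ and $N_j=\max(1,\lceil n_j\rceil)$, where

$$n_j(\varepsilon)=\frac{\kappa_R}{\varepsilon^{2}}\,\frac{|W_j^R|s_j}{\sqrt{c_j}}\sum_{i\le R}|W_i^R|s_i\sqrt{c_i}. \tag{1}$$

Here $\kappa_R\ge1$ is a convergent sequence. For some constants $C_1,C_2$, the depth is

$$R(\varepsilon)=\Big\lceil C_1+\frac{\log(1/\varepsilon)}{\alpha\log M}\Big\rceil\ \ \text{(MLMC)},\qquad R(\varepsilon)=\Big\lceil C_1+\sqrt{C_2+\frac{2\log(1/\varepsilon)}{\alpha\log M}}\,\Big\rceil\ \ \text{(ML2R)}.$$

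The parameters of [GLP, Tables 1 and 2] are of this form. There $s_1=\sqrt{\operatorname{Var}Y_0}+\sqrt{V_1}\,\mathbf h^{\beta/2}$, $c_1=1$, and

$$s_j=\sqrt{V_1}(1+M^{\beta/2})h_j^{\beta/2},\qquad c_j=(1+M^{-1})M^{j-1}\qquad(j\ge2).$$

Their $\kappa_R$ is $1+\frac1{2\alpha}$ for MLMC and $1+\frac1{2\alpha R}$ for ML2R. By (1), a calibrated design has $\sigma(\varepsilon)\le1$ and is regular.

Put $X_j=(D_j-\mathbb ED_j)/s_j$ and

$$A_R=\sum_{j\le R}M^{(1-\beta)j/2},\qquad p_j(\varepsilon)=\frac{M^{(1-\beta)j/2}}{A_{R(\varepsilon)}},\qquad r_j(\varepsilon)=\frac{A_{R(\varepsilon)}}{\varepsilon M^{j/2}}.$$

Up to constants and weights, $p_j$ is the share of the variance budget given to level $j$. A single sample of $X_j$ must have size at least of order $r_j$ to move the estimator by $\varepsilon$.

For large $j$, fix a tolerance $\varepsilon_j$ at which level $j$ enters, meaning $R(\varepsilon_j)=j>R(e\varepsilon_j)$. Set $\pi_j=p_j(\varepsilon_j)$ and $\rho_j=r_j(\varepsilon_j)$.

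Let $\mathcal G$ be the class of nondecreasing functions $g:[0,\infty)\to[1,\infty)$ such that $g(x)/\sqrt x$ is nonincreasing. We consider the moment condition

$$\sup_j\mathbb E\big[X_j^2g(|X_j|)\big]<\infty. \tag{H$_g$}$$

For $g\equiv1$ it always holds. Call a function $L$ *admissible* if it is nonincreasing, $L\ge\ell$, and $L(\varepsilon/e)\lesssim L(\varepsilon)$. Summing over large $j$, define

$$S(g,L)=\sum_j\frac{\pi_j}{L(\varepsilon_j)\,g\big(\rho_j\sqrt{L(\varepsilon_j)}\big)}.$$

Finally, let $\mathcal B_m=[e^{-m},e^{1-m})$ and $\sigma_m=\sup_{\mathcal B_m}\sigma$, and put

$$\Lambda=\inf\Big\{\lambda>0:\ \sum_m m^{-\lambda^2/\sigma_m^2}<\infty\Big\}\in[0,1].$$

Terms with $\sigma_m=0$ are read as zero. Clearly $\Lambda=\lim_{\varepsilon\to0}\sigma(\varepsilon)$ whenever this limit exists. In particular, under the hypotheses of the CLTs of [GLP], $\Lambda$ is the standard deviation of their Gaussian limit.

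**Theorem 2 (exact almost sure error).** Consider a calibrated MLMC or ML2R design. Let $g\in\mathcal G$ and let $L$ be admissible.

**(a)** If (H$_g$) holds and $S(g,\ell)<\infty$, then almost surely

$$\text{the set of limit points of }\ \frac{\Delta(\varepsilon)}{\varepsilon\sqrt{2\log\log(1/\varepsilon)}}\ \text{ as }\varepsilon\to0\ \text{ is }\ [-\Lambda,\Lambda]. \tag{LIL}$$

**(b)** If (H$_g$) holds and $S(g,L)<\infty$, then $\Delta(\varepsilon)=O(\varepsilon\sqrt{L(\varepsilon)})$ a.s. If also $L/\ell\to\infty$, then $O$ can be replaced by $o$.

**(c)** If $S(g,L)=\infty$, there is a model satisfying (H$_g$) for which

$$\limsup_{\varepsilon\to0}\frac{|\Delta(\varepsilon)|}{\varepsilon\sqrt{L(\varepsilon)}}=\infty\quad\text{a.s.}$$

For the calibration of [GLP], this model can be chosen so that (SE) holds, (WE) holds to all orders, $Z(h)^2$ is uniformly integrable, and $\|Z(h)\|_2$ converges.

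Thus **(H$_g$) implies (LIL) for every model if and only if $S(g,\ell)<\infty$.**

The depth $R(\varepsilon)$ is designed to make the bias $O(\varepsilon)$; see [LP] and [GLP, §4.2]. For MLMC this is immediate from $\mathbb EY_h-\mathbb EY_0=O(h^\alpha)$. Whenever the bias is $O(\varepsilon)$, one may replace $\Delta(\varepsilon)$ by $I(\varepsilon)-I_0$ in Theorem 1(c), Theorem 2 and the following corollary.

**Corollary 3.** Consider a calibrated design.

**(i)** If $\beta>1$, (LIL) holds with no further assumption.

**(ii)** If $\beta\le1$, each function in the table gives the stated conclusion for every $\tau>0$. For $\tau=0$ the conclusion fails for some model. The formulas are for large $x$.

| Regime | (LIL) holds under (H$_g$) with $g(x)=$ | With no extra moment, $\Delta=o(\varepsilon\sqrt L)$ a.s. with $L(1/x)=$ |
|---|---|---|
| $\beta=1$; ML2R, or MLMC with $\alpha>\frac12$ | $(\log_3x)^{1+\tau}$ | $\log_2x\,(\log_3x)^{1+\tau}$ |
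| $\beta=1$; MLMC with $\alpha=\frac12$ | $(\log_2x)^{1+\tau}$ | $\log_2x\,(\log_3x)^{1+\tau}$ |
| $\beta<1$; ML2R | $\sqrt{\log x}\,(\log_2x)^{\tau}$ | $\sqrt{\log x}\,(\log_2x)^{1+\tau}$ |
| $\beta<1$; MLMC with $\beta<2\alpha$ | $\log x\,(\log_2x)^{\tau}$ | $\log x\,(\log_2x)^{1+\tau}$ |
| boundary case | no $g\in\mathcal G$ suffices | $\log x\,(\log_2x)^{1+\tau}$ |

**(iii)** Outside the boundary case, the hypotheses of [GLP, Theorem 3.1] with any $p>2$ imply (LIL).

**(iv)** If $\sup_j\|D_j\|_\infty<\infty$, then (LIL) holds for ML2R, and for MLMC when $\beta<\alpha$.

By [GLP, §6], part (iii) covers Lipschitz path functionals of the Euler scheme and nested Monte Carlo with a Lipschitz payoff, when the data are in $L^p$ for some $p>2$. Part (iv) applies to indicator payoffs, where uniform integrability typically fails.

### The functional central limit theorem

Put $\omega_j(\varepsilon)=W_j^R(D_j-\mathbb ED_j)/(\varepsilon N_j)$. Lindeberg's condition reads

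$$\lim_{\varepsilon\to0}\sum_{j\le R}N_j\,\mathbb E\big[\omega_j^2\,\mathbf 1_{|\omega_j|>\nu}\big]=0\qquad\text{for all }\nu>0. \tag{Lin}$$

Let $U_\varepsilon(t)=\Delta(\varepsilon\sqrt t)/\varepsilon$ for $0<t\le1$, and $U_\varepsilon(0)=0$. Let $G_\varepsilon$ be the same process built from Gaussian $D_j$ with the same variances. For processes on $[0,1]$, write $U_\varepsilon\approx V_\varepsilon$ if $\mathbb EF(U_\varepsilon)-\mathbb EF(V_\varepsilon)\to0$ for every bounded $F$ that is Lipschitz in the supremum norm.

**Theorem 4.**

**(a)** For every regular design, (Lin) implies $U_\varepsilon\approx G_\varepsilon$.

**(b)** For a calibrated design, (Lin) holds if $\beta>1$. Outside the boundary case, it also holds if $(X_j^2)$ is uniformly integrable.

**(c)** For a calibrated design with $\beta\ge1$, (Lin) implies $U_\varepsilon\approx\sigma(\varepsilon)B$, where $B$ is a standard Brownian motion.

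The variance-minimizing design of [HK] is regular. So (a) upgrades their CLT, and those of [GLP], to functional CLTs with no extra hypothesis.

In case (c), if $\liminf\sigma(\varepsilon)>0$, we obtain a multilevel analogue of the result of Hjort and Fenstad [HF]:

$$\mathbb P\Big(\sup_{\delta\le\varepsilon}|\Delta(\delta)|\le z\sqrt{\operatorname{Var}I(\varepsilon)}\Big)\to\mathbb P\Big(\sup_{[0,1]}|B|\le z\Big).$$

Replacing $1.96$ by about $2.24$ therefore makes the asymptotic 95% bound on the statistical error valid for all later refinements at once.

**Methods.** We use Doob's reverse martingale, and truncation and exponential tilting as in the classical proofs of the Kolmogorov and Hartman–Wintner laws (see [dA]). The series defining $\Lambda$ is in the style of [EL]. Theorem 1(a) uses the summation of weak-$L^1$ bounds from [SW].

## 3. Proof of Theorem 1

A *cell* is a nonempty intersection of a block $\mathcal B_m$ with a level set of $R$. In a regular design, the number of cells per block is bounded.

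**Lemma 5.** Consider a regular design and an interval $J$, bounded away from $0$, on which $R$ is constant. Let the variables $f_j(D_j)$ be integrable and centered. Then

$$F(\varepsilon)=\sum_{j\le R}\frac{W_j^R}{N_j(\varepsilon)}\sum_{k\le N_j(\varepsilon)}f_j(D_{j,k}),\qquad\varepsilon\in J,$$

is a martingale as $\varepsilon$ increases. It is constant on each of finitely many deterministic intervals that partition $J$. In particular, it has a terminal value $F(\varepsilon_J)$ for some $\varepsilon_J\in J$.

*Proof.* Let $\mathcal F_\varepsilon$ be generated by the sums $\sum_{k\le n}f_j(D_{j,k})$ with $n\ge N_j(\varepsilon)$ and $j\le R$. These $\sigma$-fields increase with $\varepsilon$. By exchangeability within levels and independence between levels,

$$F(\varepsilon)=\mathbb E\Big[\sum_{j\le R}W_j^Rf_j(D_{j,1})\,\Big|\,\mathcal F_\varepsilon\Big].$$

The integer vector $(N_j)_{j\le R}$ is monotone and bounded on $J$, which gives the rest. ∎

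**Proof of (c).** By Lemma 5 and Doob's inequality, $\mathbb E\sup_J\Delta^2\lesssim e^{-2m}$ for each cell $J\subset\mathcal B_m$. Sum over the cells that meet $(0,\varepsilon]$.

**Proof of (a).** Let $D_j^*=\sup_n|\bar D_j(n)|$. The averages form a reverse martingale, so $\mathbb P(D_j^*>x)\le d_j/x$. Hence

$$\mathbb E\min(D_j^*,1)\le\int_0^1\min(1,d_j/x)\,dx\le2d_j\log(e+1/d_j).$$

It follows that $\sum_jD_j^*<\infty$ a.s. Also, almost surely, $\bar D_j(n)\to\mathbb ED_j$ for every $j$. On the intersection of these two events, apply (W) and dominated convergence for series.

**Proof of (b).** Let $D_j$ be Bernoulli with mean $d_j$, and let $k_j$ be the index of the first success at level $j$. Then $\bar D_j(k_j)=1/k_j$ and

$$\mathbb E[1/k_j]=\frac{d_j\log(1/d_j)}{1-d_j}.$$

The variables $1/k_j\in[0,1]$ are independent and their means are not summable. So $\sum_j1/k_j=\infty$ a.s.

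Take $N_{j,n}=n$ for $j\le n$ and $N_{j,n}=k_j$ for $j>n$. Choose $R_n$ with $\sum_{n<j\le R_n}1/k_j\ge n$. The resulting estimators tend to $+\infty$. ∎

## 4. Two preliminary lemmas

In Sections 4–7 the design is calibrated. With $X_{j,k}=(D_{j,k}-\mathbb ED_j)/s_j$, write

$$\frac{\Delta(\varepsilon)}{\varepsilon}=\sum_{j\le R}a_j(\varepsilon)\sum_{k\le N_j}X_{j,k},\qquad a_j(\varepsilon)=\frac{W_j^Rs_j}{\varepsilon N_j}. \tag{2}$$

Let $R_m$, $p_{j,m}$, $r_{j,m}$, $L_m$ be the values of $R,p_j,r_j,L$ at $\varepsilon=e^{-m}$. Note that $\sum_{j\le R_m}p_{j,m}=1$ and $L_m\ge\log m$.

**Lemma 6.** For $j\le R(\varepsilon)$,

$$n_j\asymp|W_j^R|\,p_jr_j^2,\qquad\text{where}\quad p_jr_j^2=\varepsilon^{-2}A_RM^{-(1+\beta)j/2}. \tag{3}$$

For $\varepsilon\in\mathcal B_m$ and $j\le R(\varepsilon)$,

$$|a_j|\lesssim1/r_{j,m},\qquad N_j|a_j|\lesssim p_{j,m}r_{j,m},\qquad N_ja_j^2\lesssim p_{j,m}. \tag{4}$$

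In the boundary case, $r_R\asymp p_Rr_R^2\asymp1$. In all other cases,

$$r_R\gtrsim\log(1/\varepsilon)\qquad\text{and}\qquad p_Rr_R^2\to\infty. \tag{5}$$

*Proof.* By (W), $\sum_{i\le R}|W_i^R|s_i\sqrt{c_i}\asymp A_R$. For the lower bound, use the first term if $\beta>1$, the first $R/2$ terms if $\beta=1$, and the last term if $\beta<1$. This gives (3).

Next, $N_j|a_j|=|W_j^R|s_j/\varepsilon\asymp|W_j^R|p_jr_j$. Since $N_j\ge n_j$, we get $|a_j|\lesssim1/r_j$; this is trivial if the weight vanishes. On $\mathcal B_m$, the difference $R_m-R(\varepsilon)$ is nonnegative and bounded, so $A_{R(\varepsilon)}\asymp A_{R_m}$. This proves (4).

For ML2R, $M^R=\varepsilon^{-o(1)}$. Hence $r_R=\varepsilon^{-1+o(1)}$ and $p_Rr_R^2=\varepsilon^{-2+o(1)}$.

For MLMC, $1/\varepsilon\asymp M^{\alpha R}$, and

$$(r_R,\ p_Rr_R^2)\asymp\begin{cases}\big(M^{(\alpha-1/2)R},\ M^{(2\alpha-(1+\beta)/2)R}\big),&\beta>1,\\ \big(RM^{(\alpha-1/2)R},\ RM^{(2\alpha-1)R}\big),&\beta=1,\\ \big(M^{(\alpha-\beta/2)R},\ M^{(2\alpha-\beta)R}\big),&\beta<1.\end{cases} \tag{6}$$

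The remaining claims follow from $\beta\le2\alpha$. ∎

The definitions also give

$$\pi_j\asymp\begin{cases}M^{(1-\beta)j/2},&\beta>1,\\1/j,&\beta=1,\\1,&\beta<1,\end{cases}\qquad \log\frac1{\varepsilon_j}\asymp\begin{cases}j,&\text{MLMC},\\j^2,&\text{ML2R},\end{cases}\qquad \ell(\varepsilon_j)\asymp\log j. \tag{7}$$

**Lemma 7.** Let $V$ be a finite sum of independent centered variables, each bounded in absolute value by $C/\log m$. Suppose $v=\operatorname{Var}V\le1$, and put $\Theta=V/\sqrt{2\log m}$. As $m\to\infty$,

$$\mathbb E\,m^{2\theta\Theta}=m^{\theta^2v+o(1)}, \tag{8}$$

uniformly over such $V$ and over $\theta$ in bounded sets. Moreover, fix $x\in\mathbb R$ and $\eta,\eta',v_0>0$. For all large $m$ and all such $V$ with $v\ge v_0$,

$$\mathbb P(|\Theta-x|<\eta)\ge m^{-x^2/v-\eta'}. \tag{9}$$

*Proof.* If $\xi$ is centered, $|\xi|\le b$ and $|t|b\le1$, Taylor's formula gives

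$$\log\mathbb Ee^{t\xi}=\tfrac12t^2\,\mathbb E\xi^2\,(1+O(|t|b)).$$

Take $t=\theta\sqrt{2\log m}$ and sum over the summands of $V$. This gives (8).

For (9), put $\theta=x/v$. We may decrease $\eta$ so that $2|x|\eta/v_0\le\eta'/2$. Let $\mathbb P_\theta$ have density proportional to $m^{2\theta\Theta}$. By (8),

$$\mathbb E_\theta\, m^{\pm2\eta(\Theta-x)}=m^{\eta^2v+o(1)}.$$

Markov's inequality gives $\mathbb P_\theta(|\Theta-x|\ge\eta)\le2m^{-\eta^2+o(1)}\to0$. Changing back to $\mathbb P$,

$$\mathbb P(|\Theta-x|<\eta)\ge\tfrac12\,m^{\theta^2v-2\theta x-2|\theta|\eta+o(1)}.$$

Since $\theta^2v-2\theta x=-x^2/v$, this proves (9). ∎

## 5. Proof of Theorem 2(a) and (b)

Let $\chi(y)=\min(y^{2/3},1/y)$, with $\chi(0)=0$. Define

$$y_{j,m}=\frac{|X_j|}{r_{j,m}\sqrt{L_m}},\qquad Q_m=\frac1{L_m}\sum_{j\le R_m}p_{j,m}\,\mathbb E\big[X_j^2\chi(y_{j,m})\big].$$

**Proposition 8.** If $\sum_mQ_m<\infty$, the conclusions of Theorem 2(b) hold. Suppose in addition that $L=\ell$, that we are outside the boundary case, and that

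$$\sum_{j\le R_m}p_{j,m}\,\mathbb E\big[X_j^2\,\mathbf 1_{|X_j|>r_{j,m}/\log m}\big]\to0. \tag{10}$$

Then (LIL) holds.

*Proof.* On the block $\mathcal B_m$, split $X_j=X_j'+X_j''+X_j'''$ by restricting $X_j$ to the three events

$$y_{j,m}\le L_m^{-3/2},\qquad L_m^{-3/2}<y_{j,m}\le1,\qquad y_{j,m}>1.$$

Split every sample in the same way and center each piece. By (2), this gives

$$\Delta(\varepsilon)/\varepsilon=T'(\varepsilon)+T''(\varepsilon)+T'''(\varepsilon).$$

By Lemma 5, the processes $\varepsilon T'$, $\varepsilon T''$ and $\varepsilon T'''$ are martingales on each cell.

**Step 1: medium and large values.** For $\varepsilon\in\mathcal B_m$, (4) gives

$$\mathbb E|T'''|\lesssim\sum_jp_{j,m}r_{j,m}\mathbb E|X_j'''|=\frac1{\sqrt{L_m}}\sum_jp_{j,m}\mathbb E\big[X_j^2\,y_{j,m}^{-1}\mathbf 1_{y_{j,m}>1}\big]\le\sqrt{L_m}\,Q_m.$$

Put $w=\sum_jp_{j,m}\mathbb E(X_j'')^2$, so that $w\le1$. On the middle event, $\chi(y_{j,m})\ge1/L_m$. Hence also $w\le L_m^2Q_m$. On the same event,

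$$X_j^4/r_{j,m}^2=L_mX_j^2y_{j,m}^2\le L_mX_j^2\chi(y_{j,m}).$$

Expanding the fourth moment of a sum of independent centered variables and using (4), we obtain

$$\mathbb E(T'')^4\lesssim w^2+\sum_jp_{j,m}r_{j,m}^{-2}\,\mathbb E(X_j'')^4\lesssim L_m^2Q_m.$$

On $\mathcal B_m$, the tolerance varies by a factor of at most $e$. Doob's inequality on each cell therefore gives, for every $\eta>0$,

$$\mathbb P\Big(\sup_{\mathcal B_m}\big(|T''|+|T'''|\big)>\eta\sqrt{L_m}\Big)\lesssim(\eta^{-1}+\eta^{-4})Q_m.$$

Since $L\asymp L_m$ on $\mathcal B_m$, the Borel–Cantelli lemma yields

$$T''(\varepsilon)+T'''(\varepsilon)=o\big(\sqrt{L(\varepsilon)}\big)\quad\text{a.s.} \tag{11}$$

**Step 2: the upper bound.** We have $|X_j'|\le r_{j,m}/L_m$. By (4), every summand of $T'$ is bounded by $C/\log m$. Also $\operatorname{Var}T'(\varepsilon)\le\sigma^2(\varepsilon)\le\sigma_m^2$. So Lemma 7 applies.

Fix $\Lambda<\lambda_1<\lambda_2<\lambda_3$ and put $\bar\sigma_m=\max(\sigma_m,\lambda_1/2)$. Divide each cell into a bounded number of intervals $J$ with $\sup J/\inf J\le\lambda_3/\lambda_2$. If $T'(\varepsilon)>\lambda_3\sqrt{2\log m}$ for some $\varepsilon\in J$, then $\varepsilon T'(\varepsilon)/\varepsilon_J>\lambda_2\sqrt{2\log m}$.

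Apply Doob's inequality to the submartingale

$$\exp\big(\theta\sqrt{2\log m}\;\varepsilon T'(\varepsilon)/\varepsilon_J\big),\qquad\theta=\lambda_2/\bar\sigma_m^2.$$

By (8), for large $m$,

$$\mathbb P\Big(\sup_JT'>\lambda_3\sqrt{2\log m}\Big)\le m^{-\lambda_2^2/\bar\sigma_m^2+o(1)}\le m^{-\lambda_1^2/\bar\sigma_m^2}\le m^{-\lambda_1^2/\sigma_m^2}+m^{-4}.$$

The right side is summable, and the same bound holds for $-T'$. Since $\ell\sim\log m$ on $\mathcal B_m$,

$$\limsup_{\varepsilon\to0}\frac{|T'(\varepsilon)|}{\sqrt{2\ell(\varepsilon)}}\le\Lambda\quad\text{a.s.} \tag{12}$$

Together, (11) and (12) prove the first assertion. When $L=\ell$, they also show that all limit points in (LIL) lie in $[-\Lambda,\Lambda]$. This settles (LIL) if $\Lambda=0$.

**Step 3: every point of $[-\Lambda,\Lambda]$ is a limit point.** Assume $\Lambda>0$ and the additional hypotheses. Since $\mathbb EX_j=0$,

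$$0\le\operatorname{Var}X_j-\operatorname{Var}X_j'\le2\,\mathbb E(X_j-X_j')^2.$$

By (4) and (10), $\sigma^2(\varepsilon)-\operatorname{Var}T'(\varepsilon)\to0$. We can thus choose $\delta_m\in\mathcal B_m$ with $\operatorname{Var}T'(\delta_m)=\sigma_m^2+o(1)$.

Fix an integer $K\ge1$. Call a sample *old at time $m$* if it is used by $I(\delta_{m'})$ for some $m'\le m-K$. By (3), the number of old samples at level $j$ is at most

$$1+Ce^{-2K}p_{j,m}r_{j,m}^2.$$

Write $T'(\delta_m)=O_m+V_m$, where $O_m$ collects the old samples. By (4),

$$\operatorname{Var}O_m\lesssim\sum_{j\le R_m}\big(r_{j,m}^{-2}+e^{-2K}p_{j,m}\big)\lesssim r_{R_m,m}^{-2}+e^{-2K}.$$

By (5), $\operatorname{Var}O_m\le\gamma^2$ for large $m$, where $\gamma=C'e^{-K}$ and $C'$ does not depend on $K$. Markov's inequality and (8), with $\theta=\pm2/\gamma$, give

$$\mathbb P\big(|O_m|>2\gamma\sqrt{2\log m}\big)\le2m^{-4+o(1)}.$$

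Hence, almost surely,

$$|O_m|\le2\gamma\sqrt{2\log m}\quad\text{for all large }m. \tag{13}$$

Now let $|x|<\lambda<\Lambda$. Then $\sum_mm^{-\lambda^2/\sigma_m^2}=\infty$, while the terms with $\sigma_m\le\lambda/2$ have a finite sum. So the series diverges over some set $\mathcal M$ that lies in one residue class modulo $K$ and on which $\sigma_m>\lambda/2$.

The variables $V_m$, $m\in\mathcal M$, use disjoint sets of samples and are therefore independent. For large $m$ their variances satisfy $\sigma_m^2-2\gamma^2\le v_m\le1$. On $\mathcal M$ we have $\lambda/2<\sigma_m\le1$. So if $K$ is large, then for all large $m\in\mathcal M$,

$$v_m\ge\frac{\lambda^2}{8}\qquad\text{and}\qquad\frac{x^2}{v_m}+\frac{\lambda^2-x^2}2\le\frac{\lambda^2}{\sigma_m^2}.$$

By (9), for large $m\in\mathcal M$,

$$\mathbb P\big(|V_m/\sqrt{2\log m}-x|<\gamma\big)\ge m^{-\lambda^2/\sigma_m^2}.$$

The second Borel–Cantelli lemma, (11) and (13) now give

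$$\liminf_{m\to\infty}\Big|\frac{\Delta(\delta_m)}{\delta_m\sqrt{2\log m}}-x\Big|\le3\gamma\quad\text{a.s.}$$

Let $K\to\infty$, and let $x$ range over a countable dense subset of $(-\Lambda,\Lambda)$. The set of limit points is closed, so (LIL) follows. ∎

**Proof of Theorem 2(b).** We show that $\sum_mQ_m<\infty$ by summing over $m$ first.

Fix a large $j$ and put $z_j=\rho_j\sqrt{L(\varepsilon_j)}$. If $R_m\ge j$, then $e^{-m}<e\varepsilon_j$. Consequently

$$p_{j,m}\le\pi_j,\qquad L_m\gtrsim L(\varepsilon_j),\qquad r_{j,m}\sqrt{L_m}\gtrsim z_j.$$

Moreover, $r_{j,m}\sqrt{L_m}$ grows by a factor of at least $e$ when $m$ increases by one. Summing two geometric series gives, for all $x\ge0$,

$$\sum_{m:\,R_m\ge j}\chi\Big(\frac{x}{r_{j,m}\sqrt{L_m}}\Big)\lesssim\min\big(1,(x/z_j)^{2/3}\big)\le\frac{g(x)}{g(z_j)}.$$

The last inequality uses $g(x)\ge g(z_j)$ for $x\ge z_j$, and $g(x)\ge g(z_j)\sqrt{x/z_j}$ for $x\le z_j$.

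So the total contribution of level $j$ to $\sum_mQ_m$ is at most a constant times

$$\frac{\pi_j\,\mathbb E[X_j^2g(|X_j|)]}{L(\varepsilon_j)\,g(z_j)}.$$

Each of the finitely many remaining levels contributes a finite amount, since the sum of the $\chi$ terms is always bounded. Hence $\sum_mQ_m\lesssim1+S(g,L)<\infty$, and Proposition 8 applies. ∎

**Proof of Theorem 2(a).** We have just shown that $\sum_mQ_m<\infty$ for $L=\ell$.

In the boundary case, $\pi_j\asymp\rho_j\asymp1$. Since $g(x)\lesssim1+\sqrt x$, this gives $S(g,\ell)=\infty$. So the hypothesis excludes that case, and (5) gives $r_{j,m}\gtrsim m$ for all $j\le R_m$.

It remains to check (10). If $\beta>1$, then $p_{j,m}\lesssim M^{(1-\beta)j/2}$, and (10) follows by dominated convergence.

If $\beta\le1$, then $\sum_j\pi_j/\ell(\varepsilon_j)=\infty$ by (7). So $S(g,\ell)<\infty$ forces $g(x)\to\infty$. By (H$_g$), the sum in (10) is $\lesssim1/g(cm/\log m)$ for some $c>0$, and this tends to $0$. ∎

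## 6. Proof of Theorem 2(c)

By (7), $S(g,L)=\infty$ implies $\beta\le1$. For large $j$, let $z_j=\rho_j\sqrt{L(\varepsilon_j)}$, and let $w_j\le1$ be the $j$-th term of $S(g,L)$. Put

$$K_j=\Big(1+\sum_{i\le j}w_i\Big)^{1/4},\qquad x_j=K_jz_j,\qquad q_j=\frac1{K_jx_j^2g(x_j)}.$$

Then $K_j\to\infty$, and $\sum_jw_j/K_j^4=\infty$ by the Abel–Dini theorem. Lemma 6 gives $\rho_j\gtrsim1$, so $x_j\to\infty$ and $q_j\to0$. For the finitely many small $j$, set $x_j=q_j=0$.

**The model.** Let $\xi_j=\eta_j+x_j\zeta_j$, where all the $\eta_j$ and $\zeta_j$ are independent and symmetric, with

$$\eta_j\in\{-1,1\},\qquad\zeta_j\in\{-1,0,1\},\qquad\mathbb P(\zeta_j\ne0)=q_j.$$

Then $\mathbb E\xi_j^2\le2$, $\|\xi_j-\eta_j\|_2\to0$, and $\sup_j\mathbb E[\xi_j^2g(|\xi_j|)]<\infty$. For a general calibrated design, take $D_j=s_j\xi_j/2$.

For the setting of [GLP], let $\bar c>0$ be the weak-error constant that enters their formula for the depth. Put $b(h)=\bar ch^\alpha/(1+\bar ch^\alpha)$. Its $k$-th expansion coefficient has modulus $\bar c^{\,k}$. Let $j(h)$ be the index with $h_{j(h)+1}<h\le h_{j(h)}$, and define

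$$Y_0=\sum_{i\ge1}h_i^{\beta/2}\xi_i,\qquad Y_h=Y_0+b(h)-\sum_{i\ge1}(hM^{-i})^{\beta/2}\xi_{j(h)+i}.$$

The bias is $b(h)$, so (WE) holds to all orders. Condition (SE) holds because $\beta\le2\alpha$. Furthermore,

$$Z(h)=\xi_{j(h)+1}+(h/M)^{-\beta/2}\big(b(h/M)-b(h)\big),$$

and the deterministic term converges as $h\to0$. Thus $Z(h)^2$ is uniformly integrable and $\|Z(h)\|_2$ converges.

In this model $D_j-\mathbb ED_j=h_j^{\beta/2}\xi_j$. The numbers $\varepsilon_j,\pi_j,\rho_j$ do not depend on $V_1$ or $\operatorname{Var}Y_0$, so the construction is not circular.

In both settings, $X_1$ is bounded and $X_j=c'\xi_j$ for $j\ge2$, with a constant $c'>0$. Hence (H$_g$) holds.

**The divergence.** Consider level $j$ at the tolerance $\varepsilon_j$. It is the finest level, so its weight is bounded away from zero. Lemma 6 gives $n_j\asymp\pi_j\rho_j^2\gtrsim1$. Hence

$$N_j\asymp\pi_j\rho_j^2\qquad\text{and}\qquad|a_j|\asymp1/\rho_j.$$

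Let $E_j$ be the event that $\zeta_{j,k}\ne0$ for some $k\le N_j(\varepsilon_j)$. Since $g(K_jz_j)\le\sqrt{K_j}\,g(z_j)$,

$$\mathbb P(E_j)\gtrsim\min(1,N_jq_j)\gtrsim w_j/K_j^4.$$

Let $\mathcal H_j$ be generated by all samples of the levels $1,\dots,j$. Then $\Delta(\varepsilon_j)$ is $\mathcal H_j$-measurable.

On $E_j$, flip the sign of the first nonzero $\zeta_{j,k}$. This map preserves the probability measure, the event $E_j$ and the lower levels. It changes $\Delta(\varepsilon_j)/\varepsilon_j$ by $\pm2c'|a_j|x_j$. So at least one of the two values has modulus at least $c'|a_j|x_j$, and

$$\mathbb P\Big(|\Delta(\varepsilon_j)|/\varepsilon_j\ge c'|a_j|x_j\ \Big|\ \mathcal H_{j-1}\Big)\ge\tfrac12\mathbb P(E_j).$$

The right side is not summable. By Lévy's conditional Borel–Cantelli lemma, these events occur infinitely often almost surely. Finally, $|a_j|x_j\gtrsim K_j\sqrt{L(\varepsilon_j)}$ and $K_j\to\infty$. ∎

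## 7. Proof of Corollary 3

**(i)** By (7), $\sum_j\pi_j<\infty$. Apply Theorem 2(a) with $g\equiv1$.

**(ii)** Make each listed $g$ constant below a sufficiently large point; it then belongs to $\mathcal G$. Put $z_j=\rho_j\sqrt{\ell(\varepsilon_j)}$. By the proof of Lemma 6 and (7):

- $\log z_j\asymp j^2$ for ML2R;
- $\log z_j\asymp j$ for MLMC with $\beta<2\alpha$;
- $\log z_j\asymp\log j$ for MLMC with $\beta=2\alpha=1$.

So the terms of $S(g,\ell)$ are comparable to

$$\frac1{j\log j\,(\log_2j)^{1+\tau}}\quad(\beta=1),\qquad\frac1{j(\log j)^{1+\tau}}\quad(\beta<1).$$

For the last column, the terms of $S(1,L)$ are comparable to $1/(j(\log j)^{1+\tau})$ when $\beta<1$, and to $1/(j\log j\,(\log_2j)^{1+\tau})$ when $\beta=1$.

All these series converge exactly when $\tau>0$. In the boundary case, we saw that $S(g,\ell)=\infty$ for every $g\in\mathcal G$. Now apply Theorem 2.

**(iii)** Minkowski's inequality gives $\sup_j\|X_j\|_p<\infty$. This implies (H$_g$) for every $g$ in the table.

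**(iv)** We have $|X_j|\lesssim M^{\beta j/2}$ and $A_R\ge M^{(1-\beta)R/2}$. Hence, for some $c>0$,

$$\max_{j\le R_m}|X_j|/r_{j,m}\lesssim e^{-m}M^{\beta R_m}\lesssim e^{-cm}.$$

With $L=\ell$, it follows that $Q_m\lesssim e^{-2cm/3}$ and that the sum in (10) vanishes for large $m$. We are outside the boundary case, so Proposition 8 applies. ∎

## 8. Proof of Theorem 4

The paths of $U_\varepsilon$ are step functions on a deterministic countable partition. By Theorem 1(c), they tend to $0$ at $0$. They therefore lie in a separable space, and $F(U_\varepsilon)$ is measurable.

**(a)** Fix $\eta\in(0,1)$ and an integer $d$. Let $t_1,\dots,t_d\in[\eta,1]$ be deterministic times, possibly depending on $\varepsilon$. The vector $(U_\varepsilon(t_i))_{i\le d}$ is a sum of independent centered vectors, one for each sample, and its covariance is bounded.

Each coordinate satisfies Lindeberg's condition. So does the vector, because

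$$|u|^2\mathbf 1_{|u|>\nu}\le d\sum_iu_i^2\,\mathbf 1_{|u_i|>\nu/\sqrt d}\qquad(u\in\mathbb R^d).$$

Apply the multivariate Lindeberg theorem along subsequences on which the covariance converges. This proves:

$(*)$ *The bounded-Lipschitz distance between the law of $(U_\varepsilon(t_i))_{i\le d}$ and the centered Gaussian law with the same covariance tends to $0$.*

Next we approximate paths by finitely many values. The interval $[\eta,1]$ splits into at most $K_\eta$ intervals on which $R(\varepsilon\sqrt t)$ is constant, where $K_\eta$ does not depend on $\varepsilon$. On each of them, $U_\varepsilon$ is a martingale by Lemma 5. Its variance there is nondecreasing and at most a constant $C$.

Fix $\theta>0$. Subdivide these intervals according to the values of $\lfloor t/\theta\rfloor$ and $\lfloor\operatorname{Var}U_\varepsilon(t)/\theta\rfloor$. The number of resulting intervals $J_i$ is bounded independently of $\varepsilon$.

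Choose $t_i^-\le t_i^+$ in $J_i$ at which the vector of sample sizes takes its first and last values. The increments $H_i=U_\varepsilon(t_i^+)-U_\varepsilon(t_i^-)$ have variances $v_i\le\theta$, and $\sum_iv_i\le CK_\eta$.

Apply Doob's inequality to the submartingale $(|U_\varepsilon(t)-U_\varepsilon(t_i^-)|-\nu)_+$:

$$\mathbb P\Big(\sup_{J_i}|U_\varepsilon-U_\varepsilon(t_i^-)|>2\nu\Big)\le\frac{\mathbb E(|H_i|-\nu)_+}{\nu}\le\frac{3v_i^2}{\nu^4}+o(1).$$

For the second inequality, $(*)$ and the bounded second moments allow us to replace $H_i$ by a Gaussian variable, at a cost $o(1)$. We then use $(|x|-\nu)_+\le x^4/\nu^3$.

Let $\widehat U_\varepsilon$ equal $U_\varepsilon(t_i^-)$ on $J_i$ and $0$ on $[0,\eta)$. Using Theorem 1(c) on $[0,\eta)$, we get

$$\limsup_{\varepsilon\to0}\mathbb P\big(\|U_\varepsilon-\widehat U_\varepsilon\|_\infty>2\nu\big)\lesssim\frac{\eta}{\nu^2}+\frac{K_\eta\theta}{\nu^4}. \tag{14}$$

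The same bound holds for $G_\varepsilon$, with the same partition. By $(*)$, $\widehat U_\varepsilon\approx\widehat G_\varepsilon$. Let $\theta\to0$, then $\eta\to0$, then $\nu\to0$.

**(b)** We have $\omega_j=a_jX_j$. By (4), for $\varepsilon\in\mathcal B_m$, the sum in (Lin) is at most a constant times

$$\sum_{j\le R_m}p_{j,m}\mathbb E\big[X_j^2\mathbf 1_{|X_j|>c\nu r_{j,m}}\big]$$

for some $c>0$. By (5), this tends to $0$ under uniform integrability. If $\beta>1$, it tends to $0$ by dominated convergence.

**(c)** Let $R_*=\lfloor R(\varepsilon)-\sqrt{R(\varepsilon)}\rfloor$. The following estimates are uniform in $t\in[\eta,1]$.

Since $\beta\ge1$, the levels above $R_*$ have total $p_j$-mass $o(1)$ at the tolerance $\varepsilon\sqrt t$. By (4), they contribute $o(1)$ to the variance of $U_\varepsilon(t)$.

On the levels $j\le R_*$, the weights tend to $1$ uniformly by (W). So the sum in (1) equals $(1+o(1))\sum_{i\le R_*}s_i\sqrt{c_i}$. On these levels $n_j\to\infty$ uniformly, by (3) and (5). Thus

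$$N_j(\varepsilon\sqrt t)=(1+o(1))\,N_j(\varepsilon)/t\qquad\text{uniformly in }j\le R_*.$$

Since $\operatorname{Cov}(\bar D_j(n),\bar D_j(n'))=\operatorname{Var}D_j/\max(n,n')$, we obtain, uniformly on $[\eta,1]^2$,

$$\operatorname{Cov}(U_\varepsilon(s),U_\varepsilon(t))=\sigma^2(\varepsilon)\min(s,t)+o(1).$$

By $(*)$, $\widehat U_\varepsilon\approx\sigma(\varepsilon)\widehat B$, where $\widehat B$ is the step approximation of $B$ on the same partition. The intervals $J_i$ have length at most $\theta$. The claim follows from (14) and the uniform continuity of Brownian paths. ∎
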